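\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D^{1,2}(\R^N)}
\DeclareMathOperator{\ind}{ind}
\allowdisplaybreaks

\begin{document}

\title[The Brezis-Nirenberg problem]{Local uniqueness and a second blow-up rate for multi-peak solutions to the Brezis-Nirenberg problem. The full range of sub-critical perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, for small $\eps>0$, the problem
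\[
\begin{cases}
-\Delta u=u^{2^*-1}+\eps u^{q-1},\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\]
in a smooth bounded domain $\Omega\subset\R^N$. Gao and Ma proved the local uniqueness of multi-peak solutions when $N\ge5$ and $q\ge 2^*-1$, and left the other cases open. We prove local uniqueness and nondegeneracy for every $N\ge3$ and every $q\in(2,2^*)$, and we count all the solutions in a generic domain.

We also treat blow-up at points where the interaction matrix is singular, for which only one-sided bounds on the rate were known. Such blow-up requires an explicit integral of the Green function to be nonpositive. If the integral is negative, it determines a second, faster rate, and a nondegenerate configuration carries exactly one family of solutions. In every dimension we construct a domain where this second rate occurs. All results hold for $q=2$ too, provided $N\ne4$.
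\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the critical problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^{2^*-1}+\eps u^{q-1},\quad u>0,&\text{in }\Omega,\\
u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $2^*=\frac{2N}{N-2}$ and $\eps>0$ is small. Our standing assumption is
\begin{equation}\label{range}
N\ge3,\qquad 2\le q<2^*,\qquad (N,q)\neq(4,2).
\end{equation}
We write $p=2^*-1$. The limit problem is
\begin{equation}\label{P0}
-\Delta u=u^{p},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}

We begin with existence. Brezis and Nirenberg \cite{BN} showed that \eqref{P} has a solution for small $\eps$ if $q>\frac4{N-2}$. Within \eqref{range}, this condition fails only for $N=3$, $q\le4$. Problem \eqref{P0} has no solution in a star-shaped domain, but it is solvable if $\Omega$ has nontrivial homology with $\mathbb Z_2$ coefficients \cite{BC}. Solutions of \eqref{P} with one or several peaks were constructed in \cite{Rey90,MuP} for $q=2$ and in \cite{MoP,MiP} for $q>2$.

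The position of the peaks is governed by the Green function
\[
G(x,y)=\Gamma(x-y)-H(x,y),\qquad \Gamma(z)=\frac{|z|^{2-N}}{(N-2)|\mathbb S^{N-1}|},
\]
and the Robin function $R(x)=H(x,x)$. Let $\Omega^n_*$ be the set of $n$-tuples of distinct points of $\Omega$. For $x\in\Omega^n_*$, let $M(x)$ be the matrix with diagonal entries $R(x_i)$ and off-diagonal entries $-G(x_i,x_j)$. By the Perron-Frobenius theorem, its least eigenvalue $\rho(x)$ is simple and has a unit eigenvector $\Lambda(x)$ with positive entries.

We turn to asymptotic behavior. For one peak and $q=2$, the rate conjectured by Brezis and Peletier \cite{BP} was established by Han \cite{Han} and Rey \cite{Rey89}. Several peaks were analyzed by Cao, Luo and Peng \cite{CLP} and K\"onig and Laurain \cite{KL,KL3} for $q=2$, and by Gao and Ma \cite{GM} for $q>\max\{2,\frac4{N-2}\}$. The papers \cite{KL,GM} arrive at an alternative for the limit $a\in\Omega^n_*$ of the peaks, which goes back to Bahri, Li and Rey \cite{BLR}. Either $\rho(a)>0$, and the rate is of Brezis-Peletier type. Or $\rho(a)=0$ and $\nabla\rho(a)=0$, and then only a one-sided bound on the rate is obtained. To our knowledge, it was not known whether the second case occurs for \eqref{P}.

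Local uniqueness has been proved in the first case only, and under restrictions on $N$ and $q$. For $q=2$ it is due to Glangetas \cite{Gl} (one peak, $N\geq5$) and to Cao, Luo and Peng \cite{CLP} (several peaks, $N\ge6$). For $q>2$, Gao and Ma obtained it when $q\ge2^*-1$, for least energy solutions if $N\ge4$ \cite{GM1} and for several peaks if $N\ge5$ \cite{GM}. In \cite{GM} they pose the cases
\begin{equation}\label{open}
N=3,\ 4<q<6;\qquad N=4,\ 2<q<4;\qquad N=5,\ 2<q<\tfrac73
\end{equation}
as open when $q<2^*-1$, and their multi-peak theorem covers none of \eqref{open}. More recently, Yang and Zhao \cite{YZ} expanded the eigenvalues of the linearized problem in the first case for $N\ge4$. This gives the Morse index and a criterion for nondegeneracy.

We need some more notation. Let $U(y)=\alpha_N(1+|y|^2)^{-\frac{N-2}2}$ with $\alpha_N=(N(N-2))^{\frac{N-2}4}$, and let $A=\int_{\R^N}U^p$. We label the bubbles by their mass $t=\int_{\R^N} U_t^p$:
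\begin{equation}\label{bubble}
U_t(y)=\mu_t^{-\frac{N-2}2}U\Big(\frac y{\mu_t}\Big)=t\,\Gamma(y)\Big(1+\frac{\mu_t^2}{|y|^2}\Big)^{-\frac{N-2}2},\qquad \mu_t=\Big(\frac tA\Big)^{\frac2{N-2}} .
\end{equation}
For $\xi=(x,t)\in\Omega^n_*\times(0,\infty)^n$ put
\[
Q_n(\xi)=\tfrac12\langle M(x)t,t\rangle,\qquad \cG_\xi=\sum_{i=1}^nt_iG(x_i,\cdot),\qquad h_i(z)=\cG_\xi(x_i+z)-t_i\Gamma(z).
\]
Functions on $\Omega$ are extended by zero. The function $h_i$ is harmonic near $0$, and
\begin{equation}\label{jet}
h_i(0)=-\partial_{t_i}Q_n(\xi),\qquad t_i\nabla h_i(0)=-\nabla_{x_i}Q_n(\xi).
\end{equation}
Set $\beta=2^*-q$ and, if $q>\frac N{N-2}$, set $b=\frac1q\int_{\R^N}U_1^q$. When $q>\frac4{N-2}$ we have $\beta<2$ and $q>\frac N{N-2}$, and we define
\[
\Phi_n(x,t)=Q_n(x,t)-b\sum_{i=1}^nt_i^\beta .
\]
This is the reduced function of \cite{GM}, in the variables $t_i=A\lambda_i^{(N-2)/2}$.

We call $a\in\Omega^n_*$ a \emph{null configuration} if $\rho(a)=0$ and $\nabla\rho(a)=0$. Since $\nabla\rho(x)=2(\nabla_xQ_n)(x,\Lambda(x))$, the critical points of $Q_n$ are exactly the points $(a,s\Lambda(a))$ with $a$ a null configuration and $s>0$. For such $a$, with $\tau=\Lambda(a)$, we define
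\begin{equation}\label{V}
V(a)=\lim_{r\to0}\int_{\R^N\setminus\bigcup_iB_r(a_i)}\Big(\cG_{(a,\tau)}^{2^*}-\sum_{i=1}^n\big(\tau_i\Gamma(\cdot-a_i)\big)^{2^*}\Big).
\end{equation}
The limit exists. Indeed, $h_i=O(|z|^2)$ by \eqref{jet}, so near $a_i$ the integrand is a bounded function plus $2^*(\tau_i\Gamma)^ph_i$, and the latter has zero spherical means.

Our first theorem describes all blow-up sequences.

\begin{Thm}\label{T1}
Assume \eqref{range}. Let $u_k$ solve \eqref{P} with $\eps=\eps_k\to0$, and let $\|u_k\|_{L^\infty}\to\infty$. Along a subsequence there are $n\geq1$ and $(x_k,t_k)\in\Omega^n_*\times(0,\infty)^n$ such that
\begin{equation}\label{dec}
\begin{gathered}
x_k\to a\in\Omega^n_*,\qquad s_k:=|t_k|\to0,\qquad t_k/s_k\to\tau\in(0,\infty)^n,\\
u_k-\sum_{i=1}^nU_{t_{i,k}}(\cdot-x_{i,k})\to0\quad\text{in }\cD .
\end{gathered}
\end{equation}
Moreover, $t_{i,k}\max_{\overline B_r(a_i)}u_k\to A\alpha_N$ for small $r>0$, and one of the following holds.
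\begin{enumerate}
\item[(I)] $q>\frac4{N-2}$, $\rho(a)>0$, and $\eps_k^{-1/(2-\beta)}t_k\to t^*\in(0,\infty)^n$, where $(a,t^*)$ is a critical point of $\Phi_n$.
\item[(II)] $a$ is a null configuration, $\tau=\Lambda(a)$, $V(a)\le0$, and
\begin{equation}\label{rate}
-V(a)=\lim_{k\to\infty}\begin{cases}
\eps_k s_k^{-q}\ \beta b\sum_i\tau_i^\beta,&\text{if }q>\frac N{N-2},\\[1mm]
\eps_k s_k^{-3}|\ln s_k|\ \frac1{8\pi^2}\sum_i\tau_i^3,&\text{if }N=3,\ q=3,\\[1mm]
\eps_k s_k^{q-6}\int_\Omega\cG_{(a,\tau)}^q,&\text{if }N=3,\ q<3.
\end{cases}
\end{equation}
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For $q>\frac4{N-2}$, the decomposition \eqref{dec}, the alternative itself and case (I) are contained in \cite{GM,KL}. The new points are the sign condition $V(a)\le0$, the limit \eqref{rate}, and the range $N=3$, $2<q\le4$, which is excluded in \cite{GM}. For $N=3$, $q=2$ see also \cite{KL3}.
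\item Let $\lambda_k=\|u_k\|_{L^\infty}^{2/(N-2)}$. In case (II), Gao and Ma prove $\eps_k\lambda_k^{\frac{N-2}2q-2}=O(\mathrm F_{N,q}(\lambda_k))$. Here, for instance, $\mathrm F_{3,q}(\lambda)=\lambda^{-1}$, and $\mathrm F_{4,q}(\lambda)=\lambda^{4-2q}$ for $q<3$. By \eqref{rate}, the left side equals $(c|V(a)|+o(1))\lambda_k^{-2}$ in every dimension, with an explicit $c>0$.
\end{enumerate}
\end{Rem}

A sequence of solutions \emph{concentrates at} $(a,t^*)$ if \eqref{dec} holds and $\eps_k^{-1/(2-\beta)}t_k\to t^*$. It \emph{concentrates at the null configuration} $a$ if \eqref{dec} holds with this $a$. A solution $u$ is \emph{nondegenerate} if $-\Delta-pu^{p-1}-\eps(q-1)u^{q-2}$ has trivial kernel in $H^1_0(\Omega)$. The second theorem is our main result.

\begin{Thm}\label{T2}
Assume \eqref{range}, and let $\mathbf z$ be one of the following:
\begin{enumerate}
\item[(I)] a nondegenerate critical point $(a,t^*)$ of $\Phi_n$, where $q>\frac4{N-2}$;
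\item[(II)] a null configuration $a\in\Omega^n_*$ with $\det\nabla^2\rho(a)\ne0$ and $V(a)<0$.
\end{enumerate}
Then for all small $\eps$ there is a solution $u_{\eps,\mathbf z}$ of \eqref{P}, and these solutions concentrate at $\mathbf z$ as $\eps\to0$. Every sequence of solutions $u_k$, with $\eps_k\to0$, that concentrates at $\mathbf z$ satisfies
\[
u_k=u_{\eps_k,\mathbf z}\qquad\text{for large }k .
\]
The solution $u_{\eps,\mathbf z}$ is nondegenerate. Its Morse index is $n+\ind\nabla^2\Phi_n(a,t^*)$ in case \textup{(I)} and $n+\ind\nabla^2\rho(a)$ in case \textup{(II)}.
\end{Thm}

Case (I) covers all of \eqref{open}. To count the solutions, let $\mathcal S_0$ be the set of solutions of \eqref{P0}. Let $T_n$ be the set of critical points of $\Phi_n$, with $T_n=\emptyset$ if $q\le\frac4{N-2}$. Let $T_n^0$ be the set of null configurations $a\in\Omega^n_*$ with $V(a)<0$.

\smallskip
\noindent\textbf{Assumption N:} All elements of $\mathcal S_0$ and of the sets $T_n$ are nondegenerate, and every null configuration satisfies $\det\nabla^2\rho(a)\ne0$ and $V(a)\neq0$.

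\begin{Thm}\label{T3}
Assume \eqref{range}.
\begin{enumerate}
\item Under Assumption N, the set $\mathcal S_0\cup\bigcup_n(T_n\cup T^0_n)$ is finite. For small $\eps$ all solutions of \eqref{P} are nondegenerate, and their number is
\[
\sharp\mathcal S_0+\sum_{n\ge1}\frac{\sharp T_n+\sharp T_n^0}{n!}.
\]
\item Let $\Omega$ be any smooth bounded domain, and let $B$ be a ball containing $\overline\Omega$. For all $\theta$ in a residual subset of a neighborhood of $0$ in $C^4(\overline B,\R^N)$, the domain $(\mathrm{id}+\theta)(\Omega)$ satisfies Assumption N and has no null configuration.
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item Besides $N\ge5$ and $q\ge2^*-1$, the count in \cite{GM} assumes that $\mathcal S_0=\emptyset$, and that $M$ is positive definite on $\Omega^n_*$ for every $n$ up to the maximal number of peaks. Since $G$ is unbounded near the diagonal, the last condition, taken literally, allows only one peak. We need neither assumption. The factor $n!$ appears because the peaks are unordered.
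\item If $N=3$ and $q\le4$, then in a generic domain the solutions stay bounded as $\eps\to0$, and their number is $\sharp\mathcal S_0$.
\end{enumerate}
\end{Rem}

One might hope that case (II) never occurs, so that the Brezis-Peletier rate would hold in every domain. Our last theorem shows that this is false.

\begin{Thm}\label{T4}
For every $N\ge3$ there is a bounded domain $\Omega\subset\R^N$ with analytic boundary and a null configuration $a\in\Omega^2_*$ such that $\det\nabla^2\rho(a)\ne0$ and $V(a)<0$. Hence, for every $q$ as in \eqref{range}, problem \eqref{P} has in this domain a family of two-peak solutions for which the limit \eqref{rate} is positive. If $q>\frac N{N-2}$, then $\eps\|u_\eps\|_{L^\infty}^q$ tends to a positive constant.
\end{Thm}

\begin{Rem}
We comment on the method and on what remains open.
\begin{enumerate}
\item In \cite{CLP,GM}, two solutions are compared through local Poho\v zaev identities. This needs rates for the remainder and for the peaks that are not available in low dimensions. We expand the reduced energy in $C^2$ instead. The obstacle is that each derivative with respect to a center costs the inverse of the width of the bubble. We avoid this loss by moving the centers with a diffeomorphism of $\Omega$ that is a translation near each peak. The remainder is then estimated in $H^1_0(\Omega)$ only.
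\item Several tools come from earlier work. The reduction is that of Bahri and Rey \cite{Ba,Rey90,BLR}. Clusters are excluded by the Poho\v zaev sign argument of Schoen and Li \cite{Li}. The use of analyticity at a null configuration is due to K\"onig and Laurain \cite{KL3,KL}. The genericity proof follows \cite{ST,He,BMP}. The limit in Section \ref{S6} uses oscillating test functions, as in \cite{CM}.
\item If $V(a)=0$, then \eqref{rate} only says that any blow-up at $a$ is faster still. We do not decide whether such blow-up can occur.
\end{enumerate}
\end{Rem}

Section \ref{S2} proves \eqref{dec}, and Section \ref{S3} reduces the problem to finite dimensions. In Section \ref{S4} we expand the reduced energy and prove Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}. The quoted results are stated in the Appendix.

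\smallskip
\noindent\textbf{Notations.}
\begin{enumerate}
\item $\|u\|=\|\nabla u\|_{L^2}$, $d_\Omega=\mathrm{dist}(\cdot,\partial\Omega)$, $B_r=B_r(0)$, and $S$ is the best Sobolev constant. A boundary of class $C^4$ is smooth enough throughout.
\item $F_\eps(u)=\frac1{2^*}|u|^{2^*}+\frac\eps q|u|^q$, $f_\eps=F_\eps'$, and $J_\eps(u)=\frac12\|u\|^2-\int F_\eps(u)$. We use $J_0$ on $\cD$ as well as on $H^1_0(\Omega)$.
\item $X\lesssim Y$ means $X\le CY$ with $C$ independent of the small parameters, and $X\sim Y$ means $X\lesssim Y\lesssim X$. The number of negative eigenvalues is denoted by $\ind$.
\end{enumerate}

\section{Multiple bubbling phenomena}\label{S2}

For $q>\max\{2,\frac4{N-2}\}$, the decomposition \eqref{dec} is proved in \cite{GM}. The argument below covers all of \eqref{range}.

\begin{Lem}\label{mass}
There are $\delta,C>0$ such that every solution of \eqref{P} with $\eps\le1$ and with $m=\|u\|_{L^\infty}$ large satisfies
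\[
u\le C\quad\text{on }\{d_\Omega\le4\delta\},\qquad \int_\Omega f_\eps(u)\le\frac Cm .
\]
\end{Lem}

\begin{proof}
Testing with the first Dirichlet eigenfunction gives $\int u^p\varphi_1\le\lambda_1\int u\varphi_1$, so $\int u\varphi_1\le C$. The first bound now follows from Lemma \ref{Abdry}. In particular, a maximum point $y_0$ of $u$ has $d_\Omega(y_0)>4\delta$.

Let $\kappa=\eps^{1/\beta}\le1$. The function $v(z)=\kappa^{-1}u(y_0+\kappa^{-\frac2{N-2}}z)$ solves $-\Delta v=v^p+v^{q-1}$, an equation that does not contain $\eps$. Lemma \ref{Aharnack}, with radius $r=\delta\kappa^{\frac2{N-2}}$, gives a point $y_1\in\overline B_{2\delta}(y_0)$ with $u(y_1)\le C/m$. Since $G(y_1,\cdot)\gtrsim d_\Omega$, Green's formula yields $\int f_\eps(u)d_\Omega\lesssim1/m$. Testing with the torsion function then gives $\int u\lesssim1/m$. Finally, $f_\eps(u)\lesssim u$ on $\{d_\Omega\le4\delta\}$, and the second bound follows.
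\end{proof}

\begin{Prop}\label{bubbling}
In the setting of Theorem \ref{T1}, a subsequence satisfies \eqref{dec}, and $t_{i,k}\max_{\overline B_r(a_i)}u_k\to A\alpha_N$ for small $r>0$.
\end{Prop}

\begin{proof}
Let $m_k=\|u_k\|_{L^\infty}$. By Lemma \ref{mass}, $\|u_k\|^2\le m_k\int f_{\eps_k}(u_k)\le C$ and $u_k\rightharpoonup0$. Also $J_0'(u_k)\to0$, and $\|u_k\|\gtrsim1$ by the Sobolev inequality. So Lemma \ref{Astruwe} gives a decomposition into $n\ge1$ bubbles. We drop the index $k$ from their parameters.

Rescaled around the $i$-th bubble, $u_k$ converges to $U$ weakly in $\cD$, and hence in $L^p_{loc}$. Therefore $m_k\gtrsim1/t_i$, $d_\Omega(x_i)\ge3\delta$, and
\begin{equation}\label{comparable}
t_i\lesssim\int_{B_{\mu_{t_i}}(x_i)}u_k^p\lesssim\frac1{m_k}.
\end{equation}
Thus $t_i\sim1/m_k$ for all $i$. By Lemma \ref{Astruwe}, $|x_i-x_j|/\mu_{t_i}\to\infty$ for $i\ne j$.

Suppose that $\ell=\min_{i\ne j}|x_i-x_j|=|x_1-x_2|\to0$. Let $Z$ be the set of finite limits of the points $(x_i-x_1)/\ell$, along a subsequence. It contains $0$ and a unit vector, and its points have mutual distance at least $1$. The function $\hat u_k(z)=\ell^{\frac{N-2}2}u_k(x_1+\ell z)$ solves $-\Delta \hat u_k=f_{\hat\eps_k}(\hat u_k)$ with $0<\hat\eps_k\le\eps_k$. It tends to $0$ in $L^{2^*}_{loc}(\R^N\setminus Z)$, and so locally uniformly there, by Moser iteration.

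Put $v_k=m_k\ell^{\frac{N-2}2}\hat u_k$. In the rescaled domain, $\nu_k:=-\Delta v_k=c_kv_k$, where $0\le c_k\to0$ locally uniformly off $Z$. The total mass of $\nu_k$ is bounded by Lemma \ref{mass}. Its mass in any neighborhood of a point of $Z$ is bounded below by \eqref{comparable}. Since $0\le v_k\le\Gamma*\nu_k$, the sequence $v_k$ is bounded in $L^r_{loc}$ for $r<\frac N{N-2}$. So a subsequence converges in $L^1_{loc}(\R^N)$ and in $C^1_{loc}(\R^N\setminus Z)$. By Liouville's theorem the limit is
\[
v=c+\sum_{z\in Z}\kappa_z\Gamma(\cdot-z),\qquad c\ge0,\quad\kappa_z>0 .
\]
In $B_1$ we have $v=\kappa_0\Gamma+h$, with $h$ harmonic and $h(0)>0$. The Poho\v zaev identity on $B_r$, $r=\frac12$, reads
\[
\int_{\partial B_r}\Big(r(\partial_\nu\hat u_k)^2-\frac r2|\nabla\hat u_k|^2+\frac{N-2}2\hat u_k\partial_\nu\hat u_k+rF_{\hat\eps_k}(\hat u_k)\Big)=\hat\eps_k\Big(\frac Nq-\frac{N-2}2\Big)\int_{B_r}\hat u_k^q\ge0 .
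\]
Multiply by $m_k^2\ell^{N-2}$ and use $F_{\hat\eps_k}(\hat u_k)\le c_k\hat u_k^2$. The left side tends to $-\frac{N-2}2\kappa_0h(0)<0$, a contradiction. This proves \eqref{dec}.

By elliptic gradient estimates, $u_k-\sum_iU_{t_i}(\cdot-x_i)$ has Lipschitz constant $O(m_k^{N/(N-2)})$. Since it tends to $0$ in $L^{2^*}$, its supremum norm is $o(m_k)$. As $U_t(0)=A\alpha_N/t$, the last assertion follows.
\end{proof}

\section{Decomposition of the solutions and the reduced energy}\label{S3}

Fix $n$ and a compact subset $\mathcal K$ of
\[
\Sigma_n=\{(x,\tau)\in\Omega^n_*\times(0,\infty)^n:\ |\tau|=1\}.
\]
In the applications, $\mathcal K$ is a neighborhood of the limit point under study. We consider $\xi=(x,t)$ with $t=s\tau$ and $(x,\tau)\in\mathcal K$, and we put
\[
\mu=s^{\frac2{N-2}},\qquad\text{so that}\qquad\mu_{t_i}\sim\mu,\quad s^{2^*}=s^2\mu^2 .
\]
The parameters $s$ and $\eps$ are small and independent of each other. Unless we say otherwise, $o(1)$ refers to $(s,\eps)\to0$, uniformly on $\mathcal K$.

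Fix $d>0$ so small that the balls $\overline B_{4d}(x_i)$ are disjoint and contained in $\Omega$, and that $\sup_{B_d}|h_i|\le\frac14t_i\inf_{B_d}\Gamma$. Then $|h_i|\le\frac12U_{t_i}$ in $B_d$ for small $s$. Let $\chi\in C_c^\infty(B_{2d})$ be radial and nonnegative, with $\chi=1$ on $B_d$. Our approximate solution is
\[
W=W_\xi=\cG_\xi+\sum_{i=1}^n\big(\chi\,(U_{t_i}-t_i\Gamma)\big)(\cdot-x_i)\in H^1_0(\Omega).
\]
Thus
\begin{equation}\label{inner}
W(x_i+z)=U_{t_i}(z)+h_i(z)\qquad\text{for }|z|\le d.
\end{equation}
Moreover $W>0$ in $\Omega$, $\|W-\sum_iU_{t_i}(\cdot-x_i)\|=o(1)$ and $J_\eps'(W)=o(1)$. Define
\[
Z_{i,0}=t_i\partial_{t_i}U_{t_i}(\cdot-x_i),\qquad Z_{i,l}=\mu_{t_i}\partial_{x_{i,l}}U_{t_i}(\cdot-x_i)\quad(1\le l\le N),
\]
\[
Y_{i,l}=\mu_{t_i}^{-2}\chi\Big(\frac{\cdot-x_i}{\mu_{t_i}}\Big)Z_{i,l},\qquad
X_\xi=\Big\{w\in H^1_0(\Omega):\int wY_{i,l}=0\ \text{ for }1\le i\le n,\ 0\le l\le N\Big\}.
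\]
It will be important that $Y_{i,l}$ is supported near $x_i$. By scaling and parity, the matrix $(\int Y_{i,l}Z_{j,m})$ tends to a fixed positive diagonal matrix. The orthogonal projection $\Pi_\xi$ onto $X_\xi$ depends smoothly on $\xi$. By scaling, its first and second derivatives with respect to $t_i\partial_{t_i}$ and $\mu\partial_{x_{i,l}}$ are bounded.

\begin{Lem}\label{linear}
The form $J_\eps''(W)$, restricted to $X_\xi$, has index $n$ and a uniformly bounded inverse.
\end{Lem}

\begin{proof}
Let $P$ be the orthogonal projection of $\cD$ onto $H^1_0(\Omega)$. Write $PU_i=P(U_{t_i}(\cdot-x_i))$, and let $\mathcal Z$ be the span of the $PZ_{i,l}$. The functions $PU_i$, $PZ_{i,l}$ are almost orthogonal, and the equations for $U_t$ and its derivatives give
\[
J_\eps''(W)PZ_{i,l}=o(1),\qquad J_\eps''(W)PU_i=(1-p)PU_i+o(1).
\]
By Lemma \ref{Acoercive}, the form is uniformly positive on the orthogonal complement of all these functions. So the assertion holds with $\mathcal Z^\perp$ in place of $X_\xi$.

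Since $(\int Y_{i,l}PZ_{j,m})$ is uniformly invertible, $H^1_0(\Omega)=\mathcal Z\oplus X_\xi$ with uniformly bounded projections. Hence the orthogonal projection $X_\xi\to\mathcal Z^\perp$ is an isomorphism with uniformly bounded inverse. It changes the form by $o(1)$, and the lemma follows.
\end{proof}

\begin{Prop}\label{reduction}
There is $r_*>0$ such that, for small $s$ and $\eps$, the functional $J_\eps(W_\xi+\cdot)|_{X_\xi}$ has exactly one critical point $w_\xi$ with $\|w_\xi\|\le r_*$. It satisfies $\|w_\xi\|\lesssim\|J'_\eps(W_\xi)\|$. The function
\[
\cE_\eps(\xi)=J_\eps(W_\xi+w_\xi)
\]
is of class $C^2$ and has the following properties.
\begin{enumerate}
\item $\xi$ is a critical point of $\cE_\eps$ if and only if $u=W_\xi+w_\xi$ solves \eqref{P}. In this case $J_\eps''(u)$ has the same nullity as $\nabla^2\cE_\eps(\xi)$, and its index is $n+\ind\nabla^2\cE_\eps(\xi)$.
\item Let solutions $u_k$, with $\eps_k\to0$, satisfy \eqref{dec} with $(a,\tau)$ in the interior of $\mathcal K$. Then $u_k=W_{\xi_k'}+w_{\xi'_k}$ for large $k$, where $x_k'\to a$ and $t'_{i,k}/t_{i,k}\to1$.
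\end{enumerate}
\end{Prop}

\begin{proof}
The map $J_\eps''$ is uniformly continuous on bounded sets, uniformly in $\eps\le1$. So Lemma \ref{linear} and the contraction principle give the existence, uniqueness and bound of $w_\xi$. Lemma \ref{linear} remains true at $W_\xi+w_\xi$.

Fix $\xi^0$ and set $\Psi(\xi,v)=W_\xi+\Pi_\xi v$ for $v\in X_{\xi^0}$. At $(\xi^0,w_{\xi^0})$, the differential of $\Psi$ is the identity on $X_{\xi^0}$, and it sends $t_i\partial_{t_i}$ and $\mu_{t_i}\partial_{x_{i,l}}$ to $PZ_{i,0}+o(1)$ and $PZ_{i,l}+o(1)$. Hence $\Psi$ is a smooth local diffeomorphism.

Let $I=J_\eps\circ\Psi$. By the implicit function theorem and the uniqueness of $w_\xi$, we have $\cE_\eps(\xi)=I(\xi,v(\xi))$, where $v(\xi)$ is $C^1$ and $I_v(\xi,v(\xi))=0$. So $\cE_\eps$ is $C^2$ and
\begin{equation}\label{schur}
\nabla\cE_\eps=I_\xi,\qquad\nabla^2\cE_\eps=I_{\xi\xi}-I_{\xi v}I_{vv}^{-1}I_{v\xi}.
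\end{equation}
Index and nullity are additive under Schur complements. This proves (1), except for the positivity of a critical point $u=W_\xi+w_\xi$. Testing its equation with $u^-$ and using $u^-\le|w_\xi|$, we get $\|u^-\|^2\le o(1)\|u^-\|^2$. So $u\ge0$, and $u$ is a positive classical solution by regularity theory and the maximum principle.

For (2), consider the map $\xi'\mapsto(\int(u_k-W_{\xi'})Y_{i,l}(\xi'))_{i,l}$ in the variables $\ln(t_i'/t_{i,k})$ and $(x_i'-x_{i,k})/\mu_{t_{i,k}}$. At the origin its value is $o(1)$ and its differential is $-(\int Y_{i,l}Z_{j,m})+o(1)$. Its second derivatives are locally bounded. So it has a zero $\xi_k'$ at distance $o(1)$ from the origin. Then $u_k-W_{\xi_k'}$ lies in $X_{\xi_k'}$ and tends to $0$. By uniqueness it equals $w_{\xi_k'}$.
\end{proof}

\section{Blow-up rates and location of the concentration points}\label{S4}

We keep the setting of Section \ref{S3}. The symbol $\partial$ stands for any of the commuting vector fields $\partial_{x_{i,l}}$ and $t_i\partial_{t_i}$. Note that there is now no factor $\mu$ in front of $\partial_{x_{i,l}}$. Multi-indices $\alpha$ have length at most $2$. We put
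\[
D=\sum_it_i\partial_{t_i}=s\partial_s,\qquad \eta=|\nabla Q_n(x,\tau)|,\qquad L(\xi)=\frac1q\int_\Omega W_\xi^q,\qquad\gamma=\min\{q,\beta\},
\]
where $\nabla Q_n$ is the full gradient in $(x,t)$.

\subsection{Some integral estimates}
By \eqref{jet} and \eqref{bubble}, in $B_d$ we have
\begin{equation}\label{hbounds}
|h_i(z)|\lesssim s(\eta+|z|^2),\qquad Dh_i=h_i,\qquad|\partial^\alpha h_i|\lesssim s\lesssim U_{t_i},\qquad|\partial^\alpha U_{t_i}|\lesssim U_{t_i}.
\end{equation}
Let $|\cdot|_*$ be the norm of $L^{\frac{2N}{N+2}}$. From $U_{t_i}^{p-1}\lesssim\mu^2(\mu+|z|)^{-4}$ we get, on $B_d$ and for all $N\ge3$,
\begin{equation}\label{Ubounds}
\int U_{t_i}^{p-1}\lesssim\mu,\qquad|U_{t_i}^{p-1}|_*\lesssim\mu^{\frac12},\qquad\int|z|^2U_{t_i}^{p-1}+\big||z|^2U_{t_i}^{p-1}\big|_*\lesssim\mu^2 .
\end{equation}

To differentiate at a point $\xi^0=(x^0,t^0)$, we use the map
\[
\phi_x(y)=y+\sum_i\tilde\chi(y-x_i^0)(x_i-x_i^0),
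\]
where $\tilde\chi\in C_c^\infty(B_{4d})$ equals $1$ on $B_{3d}$. For $x$ near $x^0$ it is a diffeomorphism of $\overline\Omega$, and it is a translation on each $B_{3d}(x^0_i)$. Let $\widetilde W=W_\xi\circ\phi_x$. At $\xi=\xi^0$ we have
\begin{equation}\label{key}
|\partial^\alpha\widetilde W|\lesssim W\qquad\text{in }\Omega.
\end{equation}
In the balls $B_d(x_i^0)$ this follows from \eqref{inner} and \eqref{hbounds}. Outside them, $W\gtrsim s\,d_\Omega$, while $\partial^\alpha\widetilde W$ is $O(s)$ in $C^1$ and vanishes on $\partial\Omega$.

\begin{Lem}\label{Llemma}
We have $s^q\lesssim L\lesssim1$, $|\partial^\alpha L|\lesssim L$, and $D^mL=(\gamma^m+o(1))L$ for $m=1,2$. Moreover,
\[
L=(1+o(1))\begin{cases}b\sum_it_i^\beta,&\text{if }q>\frac N{N-2},\\
\frac1{24\pi^2}|\ln s|\sum_it_i^3,&\text{if }N=3,\ q=3,\\
\frac1q\int_\Omega\cG_\xi^q,&\text{if }N=3,\ q<3.\end{cases}
\]
In the first case, $\partial^\alpha(L-b\sum_it_i^\beta)=o(s^\beta)$.
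\end{Lem}

\begin{proof}
The bounds on $L$ are clear. The bound on $\partial^\alpha L$ follows from \eqref{key} and $L=\frac1q\int\widetilde W^q\det\phi_x'$.

If $q<\frac N{N-2}$, then $\gamma=q$. For $m=0,1,2$, the function $s^{-1}D^mW$ tends to $\cG_{(x,\tau)}$ away from the poles, and it is dominated by $C\sum_i\Gamma(\cdot-x_i)\in L^q(\Omega)$. Dominated convergence gives the result.

If $q\ge\frac N{N-2}$, then $\gamma=\beta$ and $L/s^q\to\infty$. By \eqref{inner}, \eqref{hbounds} and H\"older's inequality,
\[
\Big|\partial^\alpha\Big(L-\frac1q\sum_i\int_{B_d}U_{t_i}^q\Big)\Big|\lesssim s^q+s\sum_i\int_{B_d}U_{t_i}^{q-1}\lesssim sL^{\frac{q-1}q}=o(L).
\]
Also $\int_{B_d}U_t^q=(t/A)^\beta\varphi(d/\mu_t)$, where $\varphi(r)=\int_{B_r}U^q$. As $r\to\infty$, we have $(r\partial_r)^m\varphi=o(\varphi)$ for $m=1,2$. Finally, $\varphi(r)\to\int_{\R^N}U^q$ if $q>\frac N{N-2}$, and $\varphi(r)=\frac{A^3}{16\pi^2}\ln r+O(1)$ if $N=q=3$. The remaining claims follow.
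\end{proof}

The next proposition is the main estimate of the paper.

\begin{Prop}\label{expansion}
Write $\cE_\eps=\frac nNS^{N/2}+Q_n-\eps L+\cR$. Then
\begin{align}
|\partial^\alpha\cR|&\lesssim s^2\mu+o(\eps L),\qquad|\alpha|=1,2,\label{Ra}\\
|\partial\cR|+|\partial D\cR|&\lesssim s^2(\mu\eta+\mu^2)+o(\eps L).\label{Rb}
\end{align}
If $(s,\eps)\to0$ and $(x,\tau)\to(a,\Lambda(a))$, where $a$ is a null configuration, then for $m=1,2$
\begin{equation}\label{Rc}
D^m\cR=-(2^*)^{m-1}V(a)s^{2^*}+O(s^2\mu\eta^2)+o(s^{2^*}+\eps L).
\end{equation}
\end{Prop}

We split $\cR=\cR_1+\cR_2$, where
\[
\cR_1=J_0(W)-\tfrac nNS^{N/2}-Q_n,\qquad\cR_2=\cE_\eps-J_\eps(W).
\]
The proposition follows from the next two lemmas.

\begin{Lem}
The estimates \eqref{Ra}--\eqref{Rc} hold for $\cR_1$.
\end{Lem}

\begin{proof}
Let $\hat U_i=t_i\Gamma+\chi(U_{t_i}-t_i\Gamma)$. The function $-\Delta\hat U_i$ is radial, is supported in $B_{2d}$, and has integral $t_i$. We have $W(x_i+\cdot)=\hat U_i+h_i$ in $B_{2d}$, and $W$ is harmonic outside the balls $B_{2d}(x_i)$. By the mean value property and \eqref{jet},
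\begin{equation}\label{grad}
\|W\|^2=\sum_i\big(\|\hat U_i\|^2+t_ih_i(0)\big)=\sum_i\|\hat U_i\|^2-2Q_n .
\end{equation}
Fix $r\in(0,d]$ and put
\[
\Theta_r=\sum_i\int_{B_r}\big((U_{t_i}+h_i)^{2^*}-U_{t_i}^{2^*}-2^*U_{t_i}^ph_i\big).
\]
The mean value property also gives $\int_{B_r}U_{t_i}^ph_i=h_i(0)(t_i-\int_{|z|>r}U_{t_i}^p)$. Hence
\begin{equation}\label{pot}
\begin{aligned}
\int_\Omega W^{2^*}={}&\sum_i\int_{\R^N}\hat U_i^{2^*}-2\cdot2^*Q_n+\Theta_r\\
&+\int_{\Omega\setminus\bigcup_iB_r(x_i)}W^{2^*}-\sum_i\int_{|z|>r}\big(\hat U_i^{2^*}+2^*h_i(0)U_{t_i}^p\big).
\end{aligned}
\end{equation}

In the rest of this proof, the remainders $O_r(\cdot)$ also hold after applying $\partial^\alpha$, where functions on $\Omega$ are first composed with $\phi_x$. Outside the balls of radius $r$, we have $W=\cG_\xi(1+O_r(\mu^2))$, and both $U_{t_i}$ and $\hat U_i$ equal $t_i\Gamma(1+O_r(\mu^2))$. So the second line of \eqref{pot} is $V_r(\xi)+O_r(s^2\mu^4)$, where
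\[
V_r(\xi)=\int_{\Omega\setminus\bigcup_iB_r(x_i)}\cG_\xi^{2^*}-\sum_i\int_{|z|>r}\big((t_i\Gamma)^{2^*}+2^*h_i(0)(t_i\Gamma)^p\big).
\]
The function $V_r$ is $C^2$ and homogeneous of degree $2^*$ in $t$. At a null configuration $h_i(0)=0$, so $V_r(a,\Lambda(a))\to V(a)$ as $r\to0$.

The difference $\hat U_i-U_{t_i}$ vanishes in $B_d$ and is $O(s\mu^2|z|^{-N})$, with the corresponding bounds on derivatives. Since $J_0'(U_{t_i})=0$, Taylor's formula gives $J_0(\hat U_i)=\frac1NS^{N/2}+O_d(s^2\mu^4)$. Together with \eqref{grad} and \eqref{pot}, this yields
\begin{equation}\label{R1}
\cR_1=-\frac1{2^*}(V_r+\Theta_r)+O_r(s^2\mu^4).
\end{equation}

Now $\Theta_r=\sum_i\int_{B_r}h_i^2\,\Xi_i$, where
\[
\Xi_i=2^*p\int_0^1(1-\sigma)(U_{t_i}+\sigma h_i)^{p-1}d\sigma,\qquad|\partial^\alpha\Xi_i|\lesssim U_{t_i}^{p-1}.
\]
We use \eqref{hbounds}, \eqref{Ubounds} and $|z|^4U_{t_i}^{p-1}\lesssim\mu^2$. With constants independent of $r$, they give
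\[
|\partial^\alpha\Theta_r|\lesssim s^2\mu,\qquad|\partial\Theta_r|+|\partial D\Theta_r|\lesssim s^2(\mu\eta+\mu^2),\qquad|D^m\Theta_r|\lesssim s^2\mu\eta^2+s^{2^*}r^N .
\]
Taking $r=d$ in \eqref{R1} gives \eqref{Ra} and \eqref{Rb}. For \eqref{Rc}, use $D^mV_r=(2^*)^ms^{2^*}V_r(x,\tau)$, pass to the limit with $r$ fixed, and then let $r\to0$.
\end{proof}

\begin{Lem}
The estimates \eqref{Ra} and \eqref{Rb} hold for $\cR_2$, and $D^m\cR_2=O(s^2\mu\eta^2)+o(s^{2^*}+\eps L)$ for $m=1,2$.
\end{Lem}

\begin{proof}
All derivatives are evaluated at an arbitrary point $\xi^0$.

\emph{Step 1: the error of the approximation.} Let
\[
E_\xi=\big((-\Delta W_\xi-f_\eps(W_\xi))\circ\phi_x\big)\det\phi_x' .
\]
Consider first the part of $E_\xi$ without $\eps$. In $B_d(x_i^0)$ it equals $-ph_i\int_0^1(U_{t_i}+\sigma h_i)^{p-1}d\sigma$. Outside these balls it is $O(s\mu^2)$, together with its derivatives $\partial^\alpha$. The part with $\eps$ and its derivatives are $O(\eps W^{q-1})$ by \eqref{key}. Since $(q-1)\frac{2N}{N+2}\le q$, we have
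\[
\eps|W^{q-1}|_*\lesssim r_\eps:=\eps L^{\frac{q-1}q}.
\]
Put
\[
r_0=s(\mu^{\frac12}\eta+\mu^2)+r_\eps,\qquad r_1=s\mu^{\frac12}+r_\eps ,
\]
so that $r_0\lesssim r_1$. Then \eqref{hbounds}, \eqref{Ubounds} and Proposition \ref{reduction} give
\begin{equation}\label{Ebounds}
|D^mE_\xi|_*\lesssim r_0\quad(m=0,1,2),\qquad|\partial^\alpha E_\xi|_*\lesssim r_1,\qquad\|w_{\xi^0}\|\lesssim r_0 .
\end{equation}
By Lemma \ref{Llemma}, $r_\eps^2\lesssim\eps^2L$ and $sr_\eps\lesssim\eps L$. Hence
\begin{equation}\label{products}
\begin{gathered}
r_1^2\lesssim s^2\mu+o(\eps L),\qquad r_0r_1\lesssim s^2(\mu\eta+\mu^2)+o(\eps L),\\
r_0^2\lesssim s^2\mu\eta^2+o(s^{2^*}+\eps L).
\end{gathered}
\end{equation}

\emph{Step 2: the transported functional.} For $v\in H^1_0(\Omega)$, a change of variables gives
\[
J_\eps(W_\xi+v\circ\phi_x^{-1})-J_\eps(W_\xi)=\int E_\xi v+\mathcal N(\xi,v),
\]
\[
\mathcal N(\xi,v)=\int\Big(\tfrac12\big|(\phi_x')^{-T}\nabla v\big|^2-g_{2^*}(\widetilde W,v)-\eps g_q(\widetilde W,v)\Big)\det\phi_x' ,
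\]
with $g_r$ as in Lemma \ref{Aelem}. This is a $C^2$ function of $(\xi,v)$, because $\xi\mapsto\widetilde W\in H^1_0(\Omega)$ is smooth and $x$ otherwise enters only through smooth coefficients. By \eqref{key}, Lemma \ref{Aelem} and H\"older's inequality, for $\|v\|\le1$,
\begin{equation}\label{Nbounds}
|\partial^\alpha\mathcal N|\lesssim\|v\|^2,\qquad\|\mathcal N_v\|+\|\partial\mathcal N_v\|\lesssim\|v\|,\qquad\|\mathcal N_{vv}\|\lesssim1 .
\end{equation}

Since $\phi_x$ is a translation on the supports of the $Y_{i,l}$, the map $v\mapsto v\circ\phi_x^{-1}$ sends $X_{(x^0,t)}$ onto $X_{(x,t)}$. For $v\in X_{\xi^0}$ define
\[
K(\xi,v)=\int E_\xi\,\Pi_{(x^0,t)}v+\mathcal N(\xi,\Pi_{(x^0,t)}v).
\]
Then $w_{\xi^0}$ is a critical point of $K(\xi^0,\cdot)$, and $K_{vv}$ has a uniformly bounded inverse there. The implicit function theorem continues this critical point to nearby $\xi$. By the uniqueness of $w_\xi$, the critical value is $\cR_2(\xi)$.

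\emph{Step 3: the derivatives.} Let each of $\partial_1,\partial_2$ be either $D$ or one of the fields $\partial$. Write $r(D)=r_0$, and $r(\partial)=r_1$ otherwise. The projection $\Pi_{(x^0,t)}$ does not depend on $x$, so its derivatives $\partial^\alpha$ are bounded. At $(\xi^0,w_{\xi^0})$, the bounds \eqref{Ebounds} and \eqref{Nbounds} therefore give
\[
|\partial_1K|\lesssim r_0\,r(\partial_1),\qquad\|\partial_1K_v\|\lesssim r(\partial_1),\qquad|\partial_1\partial_2K|\lesssim r_0\big(r(\partial_1)+r(\partial_2)\big).
\]
Formula \eqref{schur}, with $K$ and $\cR_2$ in place of $I$ and $\cE_\eps$, yields
\[
|\partial_1\cR_2|\lesssim r_0\,r(\partial_1),\qquad|\partial_1\partial_2\cR_2|\lesssim r(\partial_1)\,r(\partial_2).
\]
The lemma now follows from \eqref{products}.
\end{proof}

Suppose that $q>\frac4{N-2}$, and put
\[
\Phi_{n,\eps}(x,t)=\eps^{-\frac2{2-\beta}}\cE_\eps\big(x,\eps^{\frac1{2-\beta}}t\big).
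\]
By \eqref{Ra} and Lemma \ref{Llemma}, as $\eps\to0$,
\begin{equation}\label{C2}
\nabla\Phi_{n,\eps}\to\nabla\Phi_n,\qquad\nabla^2\Phi_{n,\eps}\to\nabla^2\Phi_n,
\end{equation}
uniformly on compact subsets of $\{(x,t):(x,t/|t|)\in\mathcal K\}$.

\subsection{Proof of Theorem \ref{T1}}
By Propositions \ref{bubbling} and \ref{reduction}, we may assume that \eqref{dec} holds and that $\xi_k=(x_k,t_k)$ is a critical point of $\cE_{\eps_k}$. Let $\tau_k=t_k/s_k$, let $\mu_k,\eta_k$ be the corresponding values of $\mu,\eta$, and put
\[
e_k=\eps_kL(\xi_k)/s_k^2 .
\]
The equation $D\cE_{\eps_k}(\xi_k)=0$, Lemma \ref{Llemma} and \eqref{Ra} give $2Q_n(x_k,\tau_k)=(\gamma+o(1))e_k+O(\mu_k)$. So $e_k$ is bounded, and we may assume that $e_k\to e\ge0$.

Suppose that $e>0$. If $N=3$ and $q\le4$, then $L\lesssim s^2$ by Lemma \ref{Llemma}, which forces $e=0$. Hence $q>\frac4{N-2}$. Then $\eps_ks_k^{\beta-2}$ has a positive limit, so $\eps_k^{-1/(2-\beta)}t_k\to t^*\in(0,\infty)^n$. By \eqref{C2}, $(a,t^*)$ is a critical point of $\Phi_n$. In particular $M(a)t^*$ has positive entries. Taking the scalar product with $\Lambda(a)$ gives $\rho(a)>0$. This is case (I).

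Suppose that $e=0$. The equations $\partial\cE_{\eps_k}(\xi_k)=0$ and \eqref{Rb} give $\eta_k\lesssim\mu_k\eta_k+\mu_k^2+e_k$. So
\begin{equation}\label{etak}
\eta_k\lesssim\mu_k^2+e_k\to0 .
\end{equation}
Thus $\nabla Q_n(a,\tau)=0$, which means that $a$ is a null configuration and $\tau=\Lambda(a)$. The function $H$ is harmonic in $\Omega\times\Omega$, so $Q_n$ is real analytic. As $Q_n(a,\tau)=0$, Lemma \ref{Aloj} gives $Q_n(x_k,\tau_k)=o(\eta_k)$. We insert this, \eqref{etak} and \eqref{Rc} into $D\cE_{\eps_k}(\xi_k)=0$, and obtain
\[
\gamma e_k+V(a)\mu_k^2=o(e_k+\mu_k^2).
\]
It follows that $e_k=O(\mu_k^2)$, and then that
\begin{equation}\label{rate2}
\gamma\,\eps_kL(\xi_k)\,s_k^{-2^*}\to-V(a).
\end{equation}
Hence $V(a)\le0$, and Lemma \ref{Llemma} turns \eqref{rate2} into \eqref{rate}. This is case (II). \qed

\section{Local uniqueness and the number of solutions}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
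\emph{Case} (I). By \eqref{C2} and the inverse function theorem, there is a fixed neighborhood of $(a,t^*)$ in which $\Phi_{n,\eps}$ has exactly one critical point for small $\eps$. This point tends to $(a,t^*)$, is nondegenerate, and has index $\ind\nabla^2\Phi_n(a,t^*)$. Proposition \ref{reduction}(1) gives the solution $u_{\eps,\mathbf z}$, its nondegeneracy and its Morse index. By Proposition \ref{reduction}(2), a sequence that concentrates at $(a,t^*)$ comes from critical points in this neighborhood for large $k$. This proves uniqueness.

\smallskip
\emph{Case} (II). We use the variables $s$ and $\omega=(x,\tau)\in\Sigma_n$, the latter in a chart around $\omega_0=(a,\Lambda(a))$. Derivatives in $\omega$ are combinations of the fields $\partial$, with smooth coefficients independent of $s$. For fixed $x$, the vector $\Lambda(x)$ is a nondegenerate minimum point of $Q_n(x,\cdot)$ on the unit sphere, with value $\frac12\rho(x)$. Therefore
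\begin{equation}\label{hess}
\nabla^2(Q_n|_{\Sigma_n})(\omega_0)\ \text{ and }\ \nabla^2\rho(a)\ \text{ have the same index and nullity.}
\end{equation}

By Lemma \ref{Llemma}, $D\ln(s^{-2^*}L)\to\gamma-2^*<0$ as $s\to0$. So for small $\eps$ there is a unique small $s_\eps$ with
\[
\gamma\eps L(a,s_\eps\Lambda(a))=|V(a)|s_\eps^{2^*},
\]
and $s_\eps\to0$. Consider a sequence of solutions that concentrates at $a$. Since $\rho(a)=0$, no subsequence is in case (I) of Theorem \ref{T1}. So its parameters satisfy $\omega_k\to\omega_0$ and \eqref{rate2}, and hence $s_k/s_{\eps_k}\to1$. It is thus enough to study the critical points of $\cE_\eps$ with $\omega$ in a small fixed neighborhood of $\omega_0$ and $s\in[s_\eps/2,2s_\eps]$. In this region $\eps L\sim s^2\mu^2$.

By \eqref{Ra}, $s^{-2}\nabla_\omega\cE_\eps\to\nabla(Q_n|_{\Sigma_n})$ in $C^1$ with respect to $\omega$, uniformly in $s$. So $\cE_\eps(\cdot,s)$ has a unique critical point $\omega(s)$ in the neighborhood. It is $C^1$ in $s$, and the Hessian $\nabla^2_\omega\cE_\eps$ there has index $\ind\nabla^2\rho(a)$ and inverse $O(s^{-2})$. At $\omega(s)$, estimate \eqref{Rb} gives
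\[
\eta\lesssim|\omega(s)-\omega_0|\lesssim\big|\nabla(Q_n|_{\Sigma_n})(\omega(s))\big|\lesssim\mu\eta+\mu^2 .
\]
Hence, along this curve,
\[
\eta+|\omega(s)-\omega_0|\lesssim\mu^2,\qquad Q_n(\xi)=O(s^2\mu^4),\qquad D\nabla_\omega\cE_\eps=O(s^2\mu^2),
\]
where the last bound uses \eqref{Rb} again.

Let $\psi(s)=\cE_\eps(\omega(s),s)$. By the Schur complement formula, $D\psi=D\cE_\eps$ and $D^2\psi=D^2\cE_\eps+O(s^2\mu^4)$. Now \eqref{Rc} and Lemma \ref{Llemma} give, uniformly for $s\in[s_\eps/2,2s_\eps]$,
\[
D^m\psi=|V(a)|s^{2^*}\Big((2^*)^{m-1}-\gamma^{m-1}\Big(\frac s{s_\eps}\Big)^{\gamma-2^*}+o(1)\Big),\qquad m=1,2 .
\]
So $D\psi$ changes sign, and each of its zeros satisfies $s/s_\eps=1+o(1)$. At such a zero $D^2\psi>0$, because $\gamma<2^*$. Thus $\psi$ has exactly one critical point, and it is a nondegenerate minimum. Hence $\cE_\eps$ has exactly one critical point in the region. It is nondegenerate and has index $\ind\nabla^2\rho(a)$. We conclude by Proposition \ref{reduction}, as in case (I). \qed

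\subsection{Proof of Theorem \ref{T3}}
(1) Call a \emph{label} either an element of $\mathcal S_0$, or an element of some $T_n\cup T_n^0$ taken up to permutation of the peaks. The permutations act freely, since the peaks are distinct. Labels are isolated by Assumption N, so there are at most countably many, say $\mathbf z_1,\mathbf z_2,\dots$.

Each label $\mathbf z$ gives a branch $u_{\eps,\mathbf z}$ of nondegenerate, locally unique solutions. For $\mathbf z\in\mathcal S_0$ this is the implicit function theorem, and otherwise it is Theorem \ref{T2}. Two different labels give different solutions for small $\eps$, as one sees from their limits or from the positions and heights of their peaks. We claim:
\begin{equation}\label{claim}
\text{every sequence of solutions with $\eps_k\to0$ has a subsequence lying on one branch.}
\end{equation}
If the sequence is unbounded in $L^\infty$, this follows from Theorems \ref{T1} and \ref{T2}, because $V\neq0$ at null configurations. If it is bounded, a subsequence converges in $C^2(\overline\Omega)$. Since $\|u_k\|\gtrsim1$, the limit lies in $\mathcal S_0$, and local uniqueness applies.

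Suppose that there were infinitely many labels. We could then choose $\eps_k\to0$ so small that $u_{\eps_k,\mathbf z_k}\ne u_{\eps_k,\mathbf z_j}$ for all $j<k$, which contradicts \eqref{claim}. So there are finitely many labels. By \eqref{claim} again, their branches contain all the solutions when $\eps$ is small.

\smallskip
(2) Write $\Omega_\theta=(\mathrm{id}+\theta)(\Omega)$. A variation $\dot\theta$ gives the vector field $\vartheta=\dot\theta\circ(\mathrm{id}+\theta)^{-1}$, and the normal velocities $\vartheta\cdot\nu$ are dense in $C(\partial\Omega_\theta)$. The map $(\theta,\xi)\mapsto\nabla Q_n(\xi)$ is $C^1$ on the open set where it is defined. By Hadamard's formula (see \cite{He,BMP}), the variation of $Q_n$ is
\[
\dot Q_n(\xi)=-\frac12\int_{\partial\Omega_\theta}(\partial_\nu\cG_\xi)^2\,\vartheta\cdot\nu .
\]
We claim that $\dot\theta\mapsto\nabla\dot Q_n(\xi)$ is onto. Let $(\dot x,\dot t)$ be orthogonal to the range, and let
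\[
v=\sum_i\big(\dot t_iG(x_i,\cdot)+t_i\dot x_i\cdot\nabla_xG(x_i,\cdot)\big)
\]
be the derivative of $\cG_\xi$ in this direction. Then $\partial_\nu\cG_\xi\,\partial_\nu v=0$ on $\partial\Omega_\theta$. By Hopf's lemma, $v=\partial_\nu v=0$ there. So $v\equiv0$ by unique continuation, and its singularities show that $(\dot x,\dot t)=0$.

Thus Lemma \ref{Atrans} applies to $\nabla Q_n$, and also to $\nabla\Phi_n$, which has the same variation. For $\theta$ in a residual set, all critical points of all $Q_n$ and $\Phi_n$ are nondegenerate. The critical points of $Q_n$ come in rays, so there are none. That is, $\Omega_\theta$ has no null configuration.

For \eqref{P0}, fix $r>N$ and let $v$ range over the open set of functions in $W^{2,r}(\Omega)\cap W^{1,r}_0(\Omega)$ with $v>0$ in $\Omega$ and $\partial_\nu v<0$ on $\partial\Omega$. Put $u=v\circ(\mathrm{id}+\theta)^{-1}$ and
\[
\mathcal F(\theta,v)=(-\Delta u-u^p)\circ(\mathrm{id}+\theta)\in L^r(\Omega).
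\]
This map is $C^1$. At a zero, transported to $\Omega_\theta$, its derivative in $v$ is the Fredholm operator $\mathcal L=-\Delta-pu^{p-1}$ of index $0$, and its derivative in $\theta$ is $\vartheta\mapsto-\mathcal L(\vartheta\cdot\nabla u)$. If $\psi$ annihilates both ranges, then $\mathcal L\psi=0$, $\psi=0$ on $\partial\Omega_\theta$, and $\int_{\partial\Omega_\theta}\partial_\nu\psi\,\partial_\nu u\,\vartheta\cdot\nu=0$ for all $\vartheta$. As before, $\psi\equiv0$. So Lemma \ref{Atrans} applies to $\mathcal F$. Intersecting the countably many residual sets completes the proof. \qed

\section{A domain with the second blow-up rate}\label{S6}

We first write down the function $\cG_\xi$, and then define the domain as the set where it is positive. Let
\[
a_\pm=\pm e_N,\qquad a=(a_+,a_-),\qquad\Gamma_\pm=\Gamma(\cdot-a_\pm),\qquad\cH=\{y_N=0\},\qquad g=\max\{\Gamma_+,\Gamma_-\}.
\]
Away from $a_\pm$ we have
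\begin{equation}\label{geq}
\Delta g=2\kappa g\,\delta_{\cH},\qquad\kappa(z)=\frac{N-2}{1+|z|^2},
\end{equation}
where $\delta_\cH$ is the surface measure on $\cH$. We shall replace this measure by finitely many point masses, without changing the regular parts of $g$ at $a_\pm$ to first order.

\subsection{Construction of the domains}
For $z\in\cH$ let $z^*=-z/|z|^2$, with $0^*=\infty$, and define
\[
K_z(y)=\Big(\frac{1+|z|^2}{|y-z|^2}\Big)^{\frac{N-2}2},\qquad K_\infty=1,\qquad g^z=\Gamma_++\Gamma_--\frac{\Gamma(2e_N)}2(K_z+K_{z^*}).
\]
We have $K_z(a_+)=1$ and $\nabla K_z(a_+)=(N-2)\frac{z-e_N}{1+|z|^2}$. So $\frac12(K_z+K_{z^*})$ has value $1$ and gradient $-\frac{N-2}2e_N$ at $a_+$. The same is true of $\Gamma_-/\Gamma(2e_N)$. Since $g^z$ is even in $y_N$, we obtain
\begin{equation}\label{gjet}
g^z-\Gamma_\pm=O(|y-a_\pm|^2)\qquad\text{near }a_\pm .
\end{equation}

By \eqref{geq}, $\min\{\Gamma_+,\Gamma_-\}=\int_\cH K_z\,2\kappa(z)\Gamma_+(z)^2\,dz$. Evaluating at $a_+$ shows that $d\mathfrak m=2\kappa\Gamma_+^2\,dz/\Gamma(2e_N)$ is a probability measure. It is a multiple of $(1+|z|^2)^{1-N}dz$, so it is invariant under $z\mapsto z^*$. Hence
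\begin{equation}\label{average}
g=\int_\cH g^z\,d\mathfrak m(z).
\end{equation}

\begin{Lem}\label{gk}
There are finite convex combinations $g_k$ of the functions $g^z$, each containing $g^0$ with a positive weight, such that $0$ is a regular value of $g_k$ and $g_k-g\to0$ in $C^\infty_{loc}(\R^N\setminus\cH)$.
\end{Lem}

\begin{proof}
View each $g^z$ as a continuous function from $\R^N$ to $[-\infty,\infty]$. These functions have no common zero: for $y\in\cH$ we have $g^y(y)=-\infty$, and for $y\notin\cH$ we use \eqref{average}. The zero set of $g^0$ is compact, since $g^0$ has a negative limit at infinity. So there is a finite set $Z_0\subset\cH$, containing $0$, such that the $g^z$ with $z\in Z_0$ have no common zero.

Choose probability measures $\mathfrak m_k\rightharpoonup\mathfrak m$ with finite supports $Z_k\supset Z_0$. Away from the poles, the map $(y,c)\mapsto\sum_{z\in Z_k}c_zg^z(y)$ is a submersion. By Sard's theorem, $0$ is a regular value of $\sum_zc_zg^z$ for almost every positive vector $c$. This property is invariant under scaling of $c$. So, after a small change of the weights, it holds for $g_k=\int g^zd\mathfrak m_k$. The convergence follows from \eqref{average}, because $z\mapsto K_z$ is continuous from $\cH\cup\{\infty\}$ to $C^\infty_{loc}(\R^N\setminus\cH)$.
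\end{proof}

Let $\Omega_k=\{g_k>0\}$, with the points $a_\pm$ included. The function $g_k$ is negative near infinity and near its poles on $\cH$. So $\Omega_k$ is a bounded open set with analytic boundary, and $-\Delta g_k=\delta_{a_+}+\delta_{a_-}$ in $\Omega_k$. Every compact subset of $\R^N\setminus\cH$ lies in $\Omega_k$ for large $k$.

\begin{Lem}\label{null}
The set $\Omega_k$ is connected, $a$ is a null configuration of $\Omega_k$, and $V(a)<0$ for large $k$.
\end{Lem}

\begin{proof}
By the maximum principle, each component contains $a_+$ or $a_-$. If a component contained only one of them, say $a_+$, then $g_k$ would be its Green function. Then $g_k-\Gamma_+$ would be negative at $a_+$, contrary to \eqref{gjet}. So $\Omega_k$ is connected, and the positive part $g_k^+$ equals $\cG_\xi$ for $\xi=(a,(1,1))$. By \eqref{gjet} and \eqref{jet}, $\xi$ is a critical point of $Q_2$. Thus $a$ is a null configuration, with $\Lambda(a)=(1,1)/\sqrt2$.

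The regular parts $h_\pm=(g_k-\Gamma_\pm)(a_\pm+\cdot)$ vanish to first order at $0$ and tend to $0$ in $C^2(\overline B_{1/2})$. So the principal value of $\int_{B_{1/2}}((\Gamma+h_\pm)^{2^*}-\Gamma^{2^*})$ is $O(\int_{B_{1/2}}\Gamma^{p-1}h_\pm^2)=o(1)$. Outside $B_{1/2}(a_\pm)$ we use $0\le g_k^+\le\Gamma_++\Gamma_-$ and dominated convergence. As $k\to\infty$, we obtain
\[
2^{2^*/2}\,V(a)\to\int_{\R^N}\big(g^{2^*}-\Gamma_+^{2^*}-\Gamma_-^{2^*}\big)=-\int_{\R^N}\min\{\Gamma_+,\Gamma_-\}^{2^*}<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
In view of Lemma \ref{null} and Theorems \ref{T1} and \ref{T2}, it remains to show that $\nabla^2\rho(a)$ is invertible in $\Omega_k$ for large $k$. Suppose that this fails along a subsequence.

\emph{Step 1: a kernel element.} The radial direction lies in the kernel of $\nabla^2Q_2$ at a critical point. So, by \eqref{hess}, the kernel of $\nabla^2Q_2(a,(1,1))$ contains a unit vector $(\dot x^k,\dot t^k)$ with $\dot t^k_++\dot t^k_-=0$. We may assume that it converges to $(\dot x,\dot t)$. Let $v_k$ be the derivative of $\cG_\xi$ in the direction $(\dot x^k,\dot t^k)$. It is harmonic in $\Omega_k\setminus\{a_\pm\}$, vanishes outside $\Omega_k$, and has the singular parts
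\[
\sigma^k_\pm=\dot t^k_\pm\Gamma_\pm-\dot x^k_\pm\cdot\nabla\Gamma_\pm .
\]
The derivative of $h_\pm$ in the same direction is $(v_k-\sigma_\pm^k)(a_\pm+\cdot)+\dot x_\pm^k\cdot\nabla h_\pm$. By \eqref{jet}, it vanishes to first order at $0$. Since $h_\pm\to0$ in $C^2$, the value and the gradient of $v_k-\sigma^k_\pm$ at $a_\pm$ tend to $0$.

\emph{Step 2: the limit equation.} The function $v_k-\sigma_+^k-\sigma_-^k$ is harmonic in $\Omega_k$ and equals $-\sigma_+^k-\sigma_-^k$ outside. Compare it with $-\sigma_+^k-\sigma_-^k$ cut off near $a_\pm$. The Dirichlet principle shows that it is bounded in $\cD$. The same holds for $g_k^+-\Gamma_+-\Gamma_-$. So, along a subsequence, $v_k\to v$ and $g_k^+\to g$ away from $a_\pm$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$.

Let $\sigma_\pm=\lim\sigma^k_\pm$. Then $v-\sigma_+-\sigma_-$ lies in $\cD$ and is harmonic off $\cH$. By Step 1,
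\begin{equation}\label{vjet}
v-\sigma_\pm=O(|y-a_\pm|^2)\qquad\text{near }a_\pm .
\end{equation}
For $\varphi\in C_c^\infty(\R^N\setminus\{a_\pm\})$, Green's formula in $\Omega_k$ gives $\int(g_k^+\nabla v_k-v_k\nabla g_k^+)\cdot\nabla\varphi=0$. In the limit,
\[
\int\nabla v\cdot\nabla(g\varphi)-\int\nabla g\cdot\nabla(v\varphi)=\int(g\nabla v-v\nabla g)\cdot\nabla\varphi=0 .
\]
This extends to Lipschitz test functions. Taking $\varphi=\psi/g$ and using \eqref{geq}, we get
\[
\int\nabla v\cdot\nabla\psi+2\int_\cH\kappa v\psi=0\qquad\text{for all }\psi\in C_c^\infty(\R^N\setminus\{a_\pm\}).
\]
Split $v=v^e+v^o$ into its even and odd parts in $y_N$, and restrict both to $\{y_N>0\}$. On $\cH$ they satisfy $\partial_Nv^e=\kappa v^e$ and $v^o=0$. Since $\kappa>0$, a harmonic function in $L^{2^*}$ of the half-space with finite energy and with either boundary condition is zero. So $v^e$ and $v^o$ are determined by their singular parts at $a_+$.

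\emph{Step 3: solving the limit equation.} The span of $\Gamma_+$ and its first derivatives has the basis
\[
\phi_0=\frac1{|y-a_+|^{N-2}},\qquad\phi_l=\frac{y_l}{|y-a_+|^N}\quad(1\le l<N),\qquad\phi_N=\frac{|y|^2-1}{|y-a_+|^N}.
\]
On $\cH$ we have $\partial_N\phi_0=\kappa\phi_0$, and $\partial_N\phi_l=\frac N{N-2}\kappa\phi_l$ for $1\le l\le N$. Let $\phi_l^*$ be the reflection of $\phi_l$ across $\cH$. By Step 2, there are constants $c_l,c_l'$ such that, in $\{y_N>0\}$,
\[
v^e=c_0\phi_0+\sum_{l=1}^Nc_l\Big(\phi_l+\frac{\phi_l^*}{N-1}\Big),\qquad v^o=\sum_{l=0}^Nc_l'(\phi_l-\phi_l^*).
\]
By \eqref{vjet}, the regular parts of $v^e$ and $v^o$ vanish to first order at $a_+$. Now $\phi_0^*(a_+)\ne0$. For $l\ge1$, $\phi_l^*(a_+)=0$ and $\nabla\phi_l^*(a_+)$ is a nonzero multiple of $e_l$. Hence all the coefficients vanish, except possibly $c_0$.

So $v$ is a multiple of $g$, which means that $\dot x=0$ and $\dot t_+=\dot t_-$. But $(\dot x,\dot t)$ is a unit vector with $\dot t_++\dot t_-=0$. This contradiction proves the theorem. \qed

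\appendix
\section{Preliminaries}

\subsection{An elementary inequality}
\begin{Lem}\label{Aelem}
For $r\ge2$, $W>0$ and $v\in\R$, let $g_r(W,v)=\frac1r|W+v|^r-\frac1rW^r-W^{r-1}v$. Then
\[
|W^j\partial_W^j\partial_v^lg_r|\le C_r(W+|v|)^{r-2}|v|^{2-l}\qquad\text{for }j+l\le2 .
\]
\end{Lem}
\begin{proof}
If $|v|\le W/2$, differentiate the formula $g_r=(r-1)v^2\int_0^1(1-\sigma)(W+\sigma v)^{r-2}d\sigma$. If $|v|\ge W/2$, each term of the derivative, multiplied by $W^j$, is $O(|v|^{r-l})$.
\end{proof}

\subsection{A priori estimates}
The first result is obtained by the Kelvin transform and moving planes in the proofs of \cite[Theorems 1.1 and 1.2]{FLN}; see also \cite{Han}.

\begin{Lem}\label{Abdry}
There are $\delta,C>0$ and a compact set $\Omega'\subset\Omega$, depending only on $\Omega$, with the following property. Let $f\ge0$ be locally Lipschitz on $[0,\infty)$, with $f(u)/u^p$ nonincreasing. Then every positive solution $u\in C^2(\overline\Omega)$ of $-\Delta u=f(u)$ with $u=0$ on $\partial\Omega$ satisfies $u\le C\int_{\Omega'}u$ on $\{d_\Omega\le4\delta\}$.
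\end{Lem}

The second is Schoen's Harnack inequality, in the general form proved by Li and Zhang.

\begin{Lem}[\cite{LZ}]\label{Aharnack}
Let $f$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$. Assume that $f(u)/u^p$ is nonincreasing and has a positive limit at infinity. If $u>0$ solves $-\Delta u=f(u)$ in $B_{3r}$ and $\max_{\overline B_r}u\ge1$, then
\[
\max_{\overline B_r}u\cdot\min_{\overline B_{2r}}u\le C(N,f)\,r^{2-N}.
\]
\end{Lem}

\subsection{Sums of bubbles}
\begin{Lem}[\cite{St,BC}]\label{Astruwe}
Let $u_k\ge0$, $u_k\rightharpoonup0$ in $H^1_0(\Omega)$, and $J_0'(u_k)\to0$ in $H^{-1}(\Omega)$. Along a subsequence there are $n\ge0$, $x_{i,k}\in\Omega$ and $t_{i,k}\to0$ such that $u_k-\sum_{i=1}^nU_{t_{i,k}}(\cdot-x_{i,k})\to0$ in $\cD$. With $\mu_{i,k}=\mu_{t_{i,k}}$, one has
\[
\frac{\mu_{i,k}}{\mu_{j,k}}+\frac{\mu_{j,k}}{\mu_{i,k}}+\frac{|x_{i,k}-x_{j,k}|^2}{\mu_{i,k}\mu_{j,k}}\to\infty\qquad\text{for }i\ne j.
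\]
\end{Lem}

\begin{Lem}[\cite{Ba,Rey90}]\label{Acoercive}
In the setting of Section \ref{S3} there is $c>0$ such that, for small $s$,
\[
\|v\|^2-p\sum_i\int U_{t_i}^{p-1}(\cdot-x_i)\,v^2\ge c\|v\|^2
\]
for every $v\in H^1_0(\Omega)$ that is orthogonal in $\cD$ to all $U_{t_i}(\cdot-x_i)$ and all $Z_{i,l}$.
\end{Lem}

\subsection{Analytic functions and transversality}
\begin{Lem}[\cite{Lo}]\label{Aloj}
If $Q$ is real analytic near $\xi_0$ and $Q(\xi_0)=0$, then there are $C>0$ and $\sigma>1$ such that $|Q|\le C|\nabla Q|^\sigma$ near $\xi_0$.
\end{Lem}

\begin{Lem}[\cite{ST,He}]\label{Atrans}
Let $\mathcal F(\theta,v)$ be a $C^1$ map from an open subset of a product of two separable Banach spaces to a Banach space. Assume that, at each zero, $\mathcal F_v$ is Fredholm of index $0$ and the full differential is onto. Then, for $\theta$ in a residual set, $\mathcal F_v$ is invertible at every zero of $\mathcal F(\theta,\cdot)$.
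\end{Lem}

\end{document}
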